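\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\eps}{\varepsilon}

\title{Extremal average Betti numbers of random polygon spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farber and Kappeler proved that, for fixed $p$, the average $p$-th Betti number of a planar linkage with $n$ bars is exponentially close to $\binom{n-1}{p}$ if the length vector is uniform in a simplex or in a cube. We consider all measures with a Schur-concave density, in particular all permutation invariant log-concave densities, and find the exact asymptotics of the largest possible error, uniformly in $p$. The simplex gives asymptotically the largest deficit in every dimension. The exponential estimate persists up to the sharp threshold $p=(0.1100\dots)n$. The proofs combine a correlation inequality for the majorization order with local estimates for sums of lengths.
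\end{abstract}

\section{Introduction}

When the parameters of a mechanism are known only statistically, its configuration space is a random manifold. The distribution of the parameters is seldom known exactly either. One would therefore like to know how far the average topological invariants can move when this distribution ranges over a large natural class.

We answer this question for the Betti numbers of the polygon spaces
$$M_\ell=\Big\{(u_1,\dots,u_n)\in (S^1)^n;\ \sum_{i=1}^n l_iu_i=0\Big\}\big/\,{\rm SO}(2),\qquad \ell=(l_1,\dots,l_n)\in\R^n_+ .$$
A point of $M_\ell$ is a shape of a closed planar chain with bars of lengths $l_i$. For almost every $\ell$ this space is a closed manifold of dimension $n-3$. For a probability measure $\mu$ on $\R^n_+$ put
$$b_p(n,\mu)=\int b_p(M_\ell)\,d\mu .$$

The Betti numbers of $M_\ell$ were computed by M.~Farber and D.~Sch\"utz \cite{FS}. M.~Farber and T.~Kappeler \cite{FK} studied their averages for the uniform measure $\mu_a$ on the unit simplex $\Delta^{n-1}$ and the uniform measure $\mu_b$ on the unit cube. They proved that for fixed $p$ there are $C>0$ and $0<a<1$ with
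\begin{equation}\label{FK}
\Big|b_p(n,\mu)-\binom{n-1}{p}\Big|<Ca^n .
\end{equation}
Farber \cite{Fa} extended (\ref{FK}), again for fixed $p$, to ``admissible'' measures, whose densities are $O(b^n)$, $b<2$, away from the centre of the simplex. For $\mu_a$ his error bound is $O(n^{3p+5}2^{-n})$. C.~Dombry and C.~Mazza \cite{DM} treated independent lengths with a common diffuse law having an exponential moment. They obtained the leading term of $b_p(n,\mu)$ when $p/n$ stays away from $1/2$ and when $(p-n/2)/\sqrt n$ converges.

In this paper we determine the error term itself, in all dimensions and without assuming independence. Recall that $x\prec y$ ($y$ {\it majorizes} $x$) if $x$ lies in the convex hull of the permutations of $y$. Equivalently, for each $j$ the $j$ largest coordinates of $x$ have at most the sum of those of $y$, with equality for $j=n$. A function $g$ is {\it Schur-concave} if $x\prec y$ implies $g(x)\ge g(y)$, see \cite{MO}. Denote by $\cS_n$ the set of probability measures having a Schur-concave Borel density with respect to Lebesgue measure on $\R^n_+$ or on $\Delta^{n-1}$. It contains
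{\it
\begin{enumerate}
\item[(a)] the uniform measure on any permutation invariant convex body in $\R^n_+$ or in $\Delta^{n-1}$, in particular $\mu_a$ and $\mu_b$;
\item[(b)] more generally, any measure with a permutation invariant log-concave density.
\end{enumerate}}

For these measures $b_p(n,\mu)=b_{n-3-p}(n,\mu)$, so we assume throughout that $n\ge4$ and $0\le p\le (n-3)/2$. Put
$$d=n-3-2p,\qquad \delta=\frac{d}{n-3},\qquad T=\frac{\tanh(\delta\log n)}{\delta},$$
with $T=\log n$ if $d=0$. The largest deficit will be described by
\begin{equation}\label{D}
D(n,p)=2^{1-n}\binom{n-1}{p}\binom{n-1}{p+1}\,T .
\end{equation}
To describe the largest surplus, let $\Phi$ be the standard normal distribution function and
$$\kappa_d=\sup_{t>0}\big[\Phi((d+1)t)-\Phi((d-1)t)\big].$$
Thus $\kappa_0=1$, $\kappa_1=1/2$ and $\kappa_d\sim\sqrt{2/(\pi e)}\,d^{-1}$. Put $S(n,p)=\kappa_d\binom{n-1}{p}$ if $d\le\sqrt n$, and $S(n,p)=0$ otherwise. Our main result reads as follows.

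\begin{Theorem}\label{main}
As $n\to\infty$, uniformly in $0\le p\le (n-3)/2$, one has
\begin{equation}\label{deficit}
\binom{n-1}{p}-\inf_{\mu\in\cS_n}b_p(n,\mu)\ \sim\ \binom{n-1}{p}-b_p(n,\mu_a)\ \sim\ D(n,p)
\end{equation}
and
\begin{equation}\label{surplus}
\sup_{\mu\in\cS_n}b_p(n,\mu)-\binom{n-1}{p}=(1+o(1))\,S(n,p)+o(D(n,p)).
\end{equation}
Consequently
$$\sup_{\mu\in\cS_n}\Big|b_p(n,\mu)-\binom{n-1}{p}\Big|\ \sim\ \max\{D(n,p),S(n,p)\}.$$
\end{Theorem}

For fixed $p$ the optimal right hand side of (\ref{FK}), both for $\mu_a$ and for the whole class $\cS_n$, is therefore
$$(1+o(1))\,\frac{n^{2p+1}}{p!\,(p+1)!}\,2^{1-n}.$$
The simplex has asymptotically the largest absolute error as long as $d\ge\sqrt{n/e}/\log n$. In the remaining dimensions, next to the middle one, it is overtaken by small cubes centred at the equilateral linkage. The theorem also shows how far (\ref{FK}) extends. Let $H(x)=-x\log x-(1-x)\log(1-x)$, and let $\alpha_0=0.1100\dots$ be the root of $2H(\alpha_0)=\log2$ in $(0,1/2)$.

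\begin{Corollary}
If $\alpha<\alpha_0$, then (\ref{FK}) holds for all $p\le\alpha n$ and all $\mu\in\cS_n$, with $C$ and $a<1$ depending only on $\alpha$. If $\alpha_0<\alpha<1/2$, then the left hand side of (\ref{FK}) grows exponentially for $\mu=\mu_a$ and $p=\lfloor\alpha n\rfloor$.
\end{Corollary}

Indeed, in these ranges $S(n,p)=0$ for large $n$, while $\log D(n,p)=n(2H(p/n)-\log 2)+O(\log n)$ by Stirling's formula.

Since Theorem \ref{main} is uniform in $p$, it can be summed. Farber \cite{Fa} asked for the average total Betti number $B(n,\mu)=\sum_{p=0}^{n-3}b_p(n,\mu)$ and suggested the equilateral value $2^{n-1}(1-\sqrt{2/(\pi n)})$ as its asymptotics. The leading term was confirmed in \cite{DM}. For the simplex the second term has a different order.

\begin{Corollary}
Both $B(n,\mu_a)$ and $\inf_{\mu\in\cS_n}B(n,\mu)$ are of the form
$$2^{n-1}\Big(1-(1+o(1))\frac{\log n}{\sqrt{\pi n}}\Big).$$
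\end{Corollary}

To see this, sum (\ref{deficit}) using $b_p=b_{n-3-p}$. The binomial coefficients contribute $2^{n-1}(1+O(n^{-1/2}))$. Further,
$$2\sum_{2p\le n-3}\binom{n-1}{p}\binom{n-1}{p+1}\sim\binom{2n-2}{n-2}\sim\frac{4^{n-1}}{\sqrt{\pi n}}.$$
All but an arbitrarily small proportion of this sum comes from $d=O(\sqrt n)$, where $T\sim\log n$, and $T\le\log n$ elsewhere.

The class $\cS_n$ neither contains nor is contained in the classes of \cite{Fa} and \cite{DM}. We also stress that the extremality in (\ref{deficit}) is asymptotic. We do not know whether $b_p(n,\mu)\ge b_p(n,\mu_a)$ for every $n$, $p$ and $\mu\in\cS_n$.

\section{Reduction to counting long subsets}\label{red}

In this section we rewrite the error in terms of random sets of bars and divide the proof into three cases.

Since $M_\ell$ is unchanged by scaling, {\it we normalize $\ell$ so that $\sum l_i=n$}, unless stated otherwise. If $f$ is a Schur-concave density on $\R_+^n$, then $\ell\mapsto\int_0^\infty f(t\ell)t^{n-1}dt$ is Schur-concave. Hence every $\mu\in\cS_n$ becomes a measure $g\,d\mu_a$, where $g$ is Schur-concave with values in $[0,\infty]$. We write $\E,\PP$ for expectation and probability under $\mu$, including any auxiliary random choices, and $\E_a,\PP_a$ when $\mu=\mu_a$.

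For $I\subset\{1,\dots,n\}$ let $\phi_I(\ell)=\sum_{i\in I}l_i-\sum_{i\notin I}l_i$. The set $I$ is {\it long} if $\phi_I>0$ and {\it short} if $\phi_I<0$. Almost surely no $\phi_I$ vanishes and the lengths are distinct. We denote the largest length by $l_*$. For such $\ell$, Theorem 1 of \cite{FS} states that $b_p(M_\ell)=a_p+a_{n-3-p}$, where $a_j$ is the number of short $(j+1)$-sets containing the longest bar.

Let $L_k$ be the number of long $k$-sets and $Y_k$ the number of those which avoid the longest bar. Then $a_p=\binom{n-1}{p}-L_{p+1}+Y_{p+1}$ and, on passing to complements, $a_{n-3-p}=Y_{p+2}$. Thus
\begin{equation}\label{count}
\binom{n-1}{p}-b_p(M_\ell)=L_{p+1}-Y_{p+1}-Y_{p+2}.
\end{equation}
We also use a probabilistic form of this identity, as in \cite{DM}. Let $J$ be a uniformly random $(p+1)$-set containing the longest bar, and $K$ a uniformly random $(p+2)$-set avoiding it. The relative deficit $r(\mu)=1-b_p(n,\mu)/\binom{n-1}{p}$ equals
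\begin{equation}\label{rel}
r(\mu)=\PP(\phi_J>0)-\omega\,\PP(\phi_K>0),\qquad \omega=\frac{(p+d+1)(p+d+2)}{(p+1)(p+2)}.
\end{equation}

Put $z=d/\sqrt n$ and $\beta=2^{1-n}\binom{n-1}{p+1}$, so that $D(n,p)=\beta T\binom{n-1}{p}$. To prove a uniform statement it suffices to consider arbitrary sequences $p=p(n)$ and $\mu=\mu(n)\in\cS_n$, and we may pass to subsequences. Hence we may assume one of the following:
$${\rm (I)}\ \ \delta\to\delta_0>0;\qquad {\rm (II)}\ \ \delta\to0,\ z\to\infty;\qquad {\rm (III)}\ \ z\to z_0<\infty .$$
In cases (I) and (II) we shall show that
\begin{equation}\label{goal}
-o(\beta T)\le r(\mu)\le(1+o(1))\beta T,\qquad r(\mu_a)\ge(1-o(1))\beta T .
\end{equation}
This gives (\ref{deficit}) and the upper bound in (\ref{surplus}), since $S(n,p)=0$ for large $n$. The lower bound follows from
\begin{equation}\label{ball}
\sup_{\mu\in\cS_n}b_p(n,\mu)\ge\binom{n-1}{p}\qquad\mbox{for } d\ge2 .
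\end{equation}
To check (\ref{ball}), take the uniform measure on a small ball around $(1,\dots,1)$. All sets with at most $p+2$ elements are then short, so (\ref{count}) vanishes.

Below, $C$ denotes constants independent of $n$ and $\mu$, and $n$ is sufficiently large.

\section{Comparison with the simplex}

In this section we show that $\mu_a$ maximizes the expectation of every convex function. Comparisons in the same spirit are known for samples with increasing failure rate \cite{BP} and for unconditional convex bodies \cite{BN}.

Throughout, $X_1,X_2,\dots$ are independent exponential variables of mean $1$. Let $l_{(1)}\ge\dots\ge l_{(n)}$ be the ordered lengths, let $\ell^\downarrow$ be the vector they form, and put $l_{(n+1)}=0$. As in \cite{FK}, let $c_j=\frac1j(1,\dots,1,0,\dots,0)$, with $j$ nonzero entries. Define
$$y_j=j(l_{(j)}-l_{(j+1)}),\qquad \sigma_j=y_1+\dots+y_j,\qquad \rho_j=\sigma_j/\sigma_{j+1}\quad(j<n).$$
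Then $\sigma_j=n\rho_j\cdots\rho_{n-1}$ and
\begin{equation}\label{coord}
\ell^\downarrow=\sum_{j=1}^n y_jc_j=nc_n+\sum_{j<n}\sigma_j(c_j-c_{j+1}).
\end{equation}
Under $\mu_a$ the vector $(y_j/n)$ is uniform in the simplex, so it has the law of $(X_j/\sum_{i\le n}X_i)$; this is R\'enyi's representation \cite{Re}. In particular $\rho_1,\dots,\rho_{n-1}$ are independent under $\mu_a$. The partial sums of the coordinates of $c_j-c_{j+1}$ are nonnegative. By (\ref{coord}), {\it a Schur-concave function is therefore nonincreasing in each $\rho_j$, and a symmetric convex function is nondecreasing in each $\rho_j$.}

We shall use Harris' inequality \cite{Ha,EPW}: if $F,g\ge0$ are functions of independent real variables, $F$ nondecreasing and $g$ nonincreasing in each of them, then the mean of $Fg$ is at most the product of the means.

Let $\ell^{[m]}$, for $1\le m\le n$, be the vector $(l_{(i)}-l_{(m+1)})_{i\le m}$ multiplied by $m/\sigma_m$, so that its coordinates have sum $m$. Similarly, for $1\le m<n$, let $\ell_{[m]}$ be the vector $(l_{(n-m)}-l_{(i)})_{i>n-m}$ rescaled to have sum $m$.

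\begin{Proposition}\label{comp}
Let $\mu\in\cS_n$. For any continuous convex $F\ge0$ on $\R^n_+$,
$$\E F(\ell)\le\E_aF(\ell)\le\E F(X_1,\dots,X_n).$$
For any symmetric continuous convex $F\ge0$ on $\R^m_+$,
$$\E F(\ell^{[m]})\le\E_aF(\ell^{[m]})\le\E F(X_1,\dots,X_m),\qquad \E F(\ell_{[m]})\le\E F(X_1,\dots,X_m).$$
\end{Proposition}

\begin{proof}
The ordered vector $\ell^{[m]}$ has ratio coordinates $\rho_1,\dots,\rho_{m-1}$. So for symmetric convex $F$ the function $F(\ell^{[m]})$ is nondecreasing in all $\rho_j$, and Harris' inequality gives $\E_a[gF(\ell^{[m]})]\le\E_aF(\ell^{[m]})$. Under $\mu_a$, the vector $\ell^{[m]}$ is distributed as the ordering of $U=mX/\sum_{i\le m}X_i$, where $X=(X_1,\dots,X_m)$. Since $U$ is independent of $\sum_{i\le m} X_i$, we have $\E[X\,|\,U]=U$, and Jensen's inequality gives $\E F(U)\le\E F(X)$. The first statement follows by taking $m=n$ and symmetrizing $F$.

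Finally, extend $g$ by zero to vectors with a negative coordinate; it remains Schur-concave. Majorization is preserved by the maps $(x_i)\mapsto(c-x_i)$ and by appending fixed coordinates. Hence, given the $n-m$ largest lengths, the coordinates of $\ell_{[m]}$ taken in random order have a Schur-concave density on a simplex. Now apply the first statement with $m$ in place of $n$.
\end{proof}

In particular, for real $\theta_i<1$,
\begin{equation}\label{mgf}
\E\exp\Big(\sum\theta_il_i\Big)\le\prod(1-\theta_i)^{-1},\qquad \E\, l_*\le 1+\log n .
\end{equation}

Under $\mu_a$ the share of $k$ given bars in the total length has a beta distribution (compare \cite[\S3]{Fa}). So for $|I|=k$, $1\le k<n$, the density of $\phi_I$ on $(-n,n)$ is
\begin{equation}\label{beta}
f_{n,k}(u)=f_{n,k}(0)\Big(1+\frac un\Big)^{k-1}\Big(1-\frac un\Big)^{n-k-1}\le f_{n,k}(0)\,e^{-(1-2k/n)u},
\end{equation}
where $f_{n,k}(0)=2^{1-n}\frac{n-k}{n}\binom{n-1}{k-1}$.

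\section{Proof of Theorem \ref{main} away from the middle dimension}

Here we treat case (I) and write $D=D(n,p)$. If $1-2k/n\to\delta_0$, then $f_{n,k}(u)/f_{n,k}(0)\to e^{-\delta_0u}$, and (\ref{beta}) allows dominated convergence on $[-1,\infty)$. Since $T\to1/\delta_0$, we get
\begin{equation}\label{La}
\E_aL_{p+1}\sim\binom{n}{p+1}\frac{f_{n,p+1}(0)}{\delta_0}\sim D .
\end{equation}
In view of (\ref{count}) and (\ref{La}), the next two propositions imply (\ref{goal}).

Replacing the indicator of a half-space by a convex majorant, as in \cite{Be}, would lose a constant factor. To avoid this loss we first smooth the indicator by integrating over the shortest bars.

\begin{Proposition}\label{propL}
In case (I) one has $\E L_{p+1}\le(1+o(1))\,\E_aL_{p+1}$.
\end{Proposition}

\begin{proof}
Fix $N\ge2$ and put $m=n-N$. Let $I$ be a uniformly random $(p+1)$-set independent of $\ell$. We must compare the probabilities of $\phi_I(\ell^\downarrow)>0$ under $\mu$ and $\mu_a$. It suffices to do so conditionally on $I\cap\{m+1,\dots,n\}$, which takes at most $2^N$ values. Then $I'=I\cap\{1,\dots,m\}$ is uniform of a given size $k=p+O(1)$, and the numbers $\delta_j=-\phi_I(c_j)$, $j>m$, are determined and tend to $\delta_0$. If $k=0$ both probabilities vanish, so let $k\ge1$.

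By (\ref{coord}) our event is $u>\Gamma$, where
$$u=\phi_{I'}(\ell^{[m]}),\qquad \Gamma=m\sum_{j>m}\delta_j\frac{y_j}{\sigma_m}=m\sum_{j>m}\delta_j\frac{1-\rho_{j-1}}{\rho_m\cdots\rho_{j-1}} .$$
Here $u$ depends only on $I'$ and $\rho_1,\dots,\rho_{m-1}$, while $\Gamma$ is a nonincreasing function of $\rho_m,\dots,\rho_{n-1}$. Harris' inequality in these last variables gives
$$\PP(u>\Gamma)\le\E\, G_n(u),\qquad\mbox{where } G_n(x)=\PP_a(\Gamma<x),$$
with equality for $\mu=\mu_a$.

The functions $G_n$ vanish for $x\le0$ and converge uniformly to the distribution function $G$ of $\delta_0(X_1+\dots+X_N)$. The function $G$ is convex up to $x_0=\delta_0(N-1)$ and concave afterwards, and $G'\le1/\delta_0$. Let $\tilde G$ be obtained by continuing $G$ beyond $x_0$ along its tangent line. Then $\tilde G$ is convex and $G\le\tilde G\le G+(x-x_0)_+/\delta_0$. For some $\eps_n\to0$, the convex function $\tilde G(x)+\eps_n(x+1)_+$ majorizes $G_n$. Its value at $u$, averaged over $I'$, is a symmetric convex function of $\ell^{[m]}$. Under $\mu_a$ the variable $u$ has density $f_{m,k}$. Proposition \ref{comp} therefore yields
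$$\limsup\frac{\PP(u>\Gamma)}{\PP_a(u>\Gamma)}\le\frac{\int\tilde G(x)\,\delta_0e^{-\delta_0x}dx}{\int G(x)\,\delta_0e^{-\delta_0x}dx}\le1+\frac{\delta_0^{-2}e^{-\delta_0^2(N-1)}}{(1+\delta_0^2)^{-N}} .$$
As $1+\delta_0^2<e^{\delta_0^2}$, the right hand side tends to $1$ when $N\to\infty$.
\end{proof}

\begin{Proposition}
In case (I) one has $\E(Y_{p+1}+Y_{p+2})=o(D)$.
\end{Proposition}

\begin{proof}
Supersets of long sets are long, so $(p+1+d)Y_{p+1}\le(p+2)Y_{p+2}$. Hence it suffices to estimate $Y_k$ for $k=p+2$.

Fix $B\ge1$ and put $q=n/k$, $B'=\max\{2B,q\}$. If some $k$-set is long, then $2l_*\ge q$. Adding the longest bar to a long set which avoids it produces a set $I$ with $\phi_I>2l_*$. Using Proposition \ref{comp} and (\ref{beta}) with $|I|=p+3$, we find
\begin{align*}
\E[Y_k;\,l_*\ge B]&\le\binom{n}{p+3}\E_a(\phi_I-B'+1)_+\\
&\le C\,2^{1-n}\binom{n-1}{p+2}\binom{n-1}{p+3}e^{-\delta_0B'/2}\\
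&\le Cq^4e^{-\delta_0B'/2}D\ \le\ Ce^{-\delta_0B'/4}D,
\end{align*}
with $C$ independent of $B$. If $\delta_0=1$ then $q\to\infty$, and we conclude by taking $B=1$, since $l_*\ge1$.

If $\delta_0<1$, it remains to prove that $\E[L_k;\,l_*<B]=o(D)$ for each fixed $B$. Put $\theta=k/n$, which has a limit in $(0,1/2)$, and
$$\psi(x)=2\theta^2e^{(1-2\theta)x}+2(1-\theta)^2e^{-(1-2\theta)x}.$$
Then $\E\psi(X_1)=1$ and $\log\psi$ is strictly convex. Define $\psi_B$ by continuing $\log\psi$ beyond $B$ along its tangent line. Then $\E\psi_B(X_1)\le c$ for a constant $c<1$, and $\prod\psi_B(l_i)$ is convex. Expanding the product and keeping the terms indexed by long $k$-sets gives $\prod\psi(l_i)\ge2^ne^{-2nH(\theta)}L_k$. For $l_*<B$ the two products coincide, so by Proposition \ref{comp}
$$\E[L_k;\,l_*<B]\le c^n\,2^{-n}e^{2nH(\theta)}\le c^nn^{C}D=o(D).\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{main} in the intermediate range}

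In case (II) the two terms of (\ref{rel}) may nearly cancel, so we realize $J$ and $K$ together. Note that now $T\to\infty$ and $T\le\min\{\log n,1/\delta\}$. Put $Z_*=(1-\delta)^{-p}(1+\delta)^{-p-d}$. Stirling's formula gives
\begin{equation}\label{stir}
\beta\sim Z_*\sqrt{\frac{2}{\pi n}},\qquad \log Z_*\sim-\frac{z^2}{2}.
\end{equation}

List the bars other than the longest in uniformly random order. Let $l',l''$ be the lengths of the first two. Group the next $2p$ into consecutive pairs, and let $x_i>0$ be the absolute difference of the lengths in the $i$-th pair. Let $R$ be the total length of the last $d$ bars. Both $J$ and $K$ will contain the first member of each pair. We complete $J$ by the longest bar and $K$ by the first two bars of the list. Then
$$\phi_J=V+h,\qquad\phi_K=V-h,\qquad V=\sum_{i=1}^p\xi_ix_i-R,\qquad h=l_*-l'-l'',$$
where $\xi_i=\pm1$ and $|h|\le l_*$. Let $\cF$ record all the data except the order inside the pairs. Given $\cF$, the $\xi_i$ are independent fair signs. Put
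$$\Pi={\rm sign}(h)\,\PP\big(|V|<|h|\ \big|\ \cF\big).$$
By (\ref{rel}), $r(\mu)=\E\,\Pi-(\omega-1)\PP(\phi_K>0)$, and $\omega-1=O(\delta)$. At least half of all $(p+2)$-sets avoid the longest bar. So for $|I|=p+2$, Proposition \ref{comp} and (\ref{beta}) give $\PP(\phi_K>0)\le2\,\E_a(1+\delta\phi_I)_+=O(\beta/\delta)$. Therefore
\begin{equation}\label{rPi}
r(\mu)=\E\,\Pi+O(\beta).
\end{equation}

We estimate $\Pi$ by Cram\'er's exponential tilting. For $\lambda>0$ define
$$Z_\lambda=\E[e^{\lambda V}|\cF]=e^{-\lambda R}\prod\cosh\lambda x_i,\qquad W_\lambda=Z_\lambda\cosh\lambda h,$$
$$\bar V_\lambda=\sum x_i\tanh\lambda x_i-R,\qquad s_\lambda^2=\sum\frac{x_i^2}{\cosh^2\lambda x_i},\qquad \tau_\lambda=\frac1{s_\lambda^{2}}\sum\frac{x_i^3}{\cosh^2\lambda x_i}\le l_* .$$
When the law of the signs is weighted by $e^{\lambda V}/Z_\lambda$, they stay independent and $V$ has mean $\bar V_\lambda$ and variance $s_\lambda^2$. By the Berry--Esseen theorem, its distribution function is then within $C\tau_\lambda/s_\lambda$ of the corresponding normal one. We integrate the function equal to $e^{-\lambda u}$ for $|u|<|h|$ and to zero elsewhere, whose total variation is at most $4\cosh\lambda h$. By the mean value theorem, for some $|u|\le|h|$,
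\begin{equation}\label{tilt}
|\Pi|=\frac{W_\lambda}{s_\lambda}\left[2\,\Phi'\Big(\frac{u-\bar V_\lambda}{s_\lambda}\Big)\frac{\tanh\lambda|h|}{\lambda}+O(\tau_\lambda)\right],
\end{equation}
with an absolute implied constant. We omit the subscript when $\lambda=\delta$.

\begin{lemma}\label{large}
Fix $0<\eps<1/2$ and let $A$ be the event $s^2\ge(1-\eps)n$. Then
$$\E[|\Pi|;A]\le\frac{1+o(1)}{\sqrt{1-\eps}}\,\beta T,\qquad \E[|\Pi|;\,A,\ h<0]=O(\beta).$$
\end{lemma}

\begin{proof}
Let $J'$ be $J$ together with the first bar of the list. Then
$$W\le\tfrac12\,\E\big[e^{\delta\phi_{J'}}+e^{\delta\phi_K}\,\big|\,\cF\big].$$
View $J'$ and $K$ as $(p+2)$-sets with this bar marked. Given $\ell$, they are uniform in two disjoint families, which form the proportions $(p+1)/n$ and $(n-p-2)/n$ of all marked $(p+2)$-sets. Both proportions tend to $1/2$. Hence, if $F(\ell,x)\ge0$ is symmetric in $\ell$ and $I=\{1,\dots,p+2\}$,
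$$\E[WF(\ell,l')]\le(1+o(1))\,\E[e^{\delta\phi_I}F(\ell,l_1)].$$
Together with (\ref{mgf}) this gives, for fixed $0<\theta<1$,
$$\E W\le(1+o(1))Z_*,\qquad\E[Wl']=O(Z_*),\qquad\E\Big[W\sum e^{\theta l_i}\Big]=O(nZ_*).$$
On $A$ we have $\tau\le\frac2n\sum l_i^3$. So the last estimate implies
$$\E[W\tau;A]=O(Z_*),\qquad\E[W(l_*-\theta^{-1}\log n)_+]=O(Z_*).$$
The function $\tanh(\delta x)/\delta$ is increasing, concave and $1$-Lipschitz for $x\ge0$. Its value at $|h|$ is thus at most $T/\theta+(l_*-\theta^{-1}\log n)_+$. Since $2\Phi'\le\sqrt{2/\pi}$, formulae (\ref{tilt}) and (\ref{stir}) give
$$\E[|\Pi|;A]\le\frac{(1+o(1))\beta T}{\theta\sqrt{1-\eps}}+O(\beta).$$
As $T\to\infty$ and $\theta<1$ is arbitrary, the first claim follows. If $h<0$, then $\tanh(\delta|h|)/\delta\le|h|\le l'$, which gives the second claim in the same way.
\end{proof}

\begin{lemma}\label{small}
For the complementary event one has $\E[|\Pi|;A^c]=o(\beta T)$.
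\end{lemma}

\begin{proof}
At least half of all $d$-sets avoid the longest bar, so (\ref{mgf}) gives
\begin{equation}\label{R}
\E\, e^{\theta R}\le2(1-\theta)^{-d}\qquad\mbox{for all real }\theta<1.
\end{equation}
Passing to a subsequence, we distinguish two cases.

{\it Suppose that $z\ge\log n$.} We use the trivial bound $|\Pi|\le Ze^{\delta|h|}\le2W$. Fix $B>0$ and let $\chi(x)=\cosh(\delta(2x-B)_+)$. This function is log-convex and at least $1$, and $\chi(x)\ge\cosh\delta x$ for $x\ge B$. On $A^c$ we have
$$\sum_{x_i\le B}x_i^2\le s^2\cosh^2\delta B\le(1-\eps/2)n .$$
For $x_i\le B$ we bound $\cosh\delta x_i$ by $e^{\delta^2x_i^2/2}$. For $x_i>B$ we bound it by the value of $\chi$ at the larger length of the pair. Also $\cosh\delta h\le2\chi(l_*)$. Thus, on $A^c$,
$$W\le2\,e^{(1-\eps/2)n\delta^2/2}\,e^{-\delta R}\prod_{i=1}^n\chi(l_i).$$
By (\ref{R}), $\E\, e^{-2\delta R}\le e^{-(2+o(1))z^2}$. By Proposition \ref{comp},
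$$\E\prod\chi(l_i)^2\le\big(1+e^{-B/2}\,\E\sinh^2(2\delta X_1)\big)^n\le\exp\big((8e^{-B/2}+o(1))z^2\big).$$
The Cauchy--Schwarz inequality now gives
$$\E[W;A^c]\le\exp\Big(\big(-\tfrac12-\tfrac\eps4+4e^{-B/2}+o(1)\big)z^2\Big).$$
For large $B$ this is at most $Z_*e^{-\eps z^2/8}$, which is $o(\beta)$ because $z\ge\log n$.

{\it Suppose that $z\le\log n$.} Then $T\sim\log n$ and $\beta\ge e^{-\log^2n}$. By (\ref{mgf}), (\ref{R}) and Markov's inequality, outside an event of probability $o(\beta)$ we have $l_*\le\log^3n$ and $|R-d|\le\eps d/16$. Assume these bounds and $A^c$. As $\delta l_*\to0$, the sum $v=\sum x_i^2$ is at most $(1-\eps/2)n$.

If $v\le n^{2/3}$, Hoeffding's inequality gives $|\Pi|\le e^{-(R-l_*)^2/(2v)}\le e^{-n^{1/3}}=o(\beta)$. Otherwise we apply (\ref{tilt}) with $\lambda=R/v$. Here $\lambda l_*\to0$, so $s_\lambda^2\sim v$ and $W_\lambda\le2e^{-R^2/(2v)}$. The function $v^{-1/2}e^{-R^2/(2v)}$ increases for $v\le R^2$, and $R^2\ge n$. Hence
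$$|\Pi|\le\frac{Cl_*}{\sqrt v}\,e^{-R^2/(2v)}\le\frac{Cl_*}{\sqrt n}\exp\Big(-\frac{(1-\eps/16)^2}{1-\eps/2}\cdot\frac{z^2}{2}\Big)=o(\beta)\,l_*$$
by (\ref{stir}). Since $\E\, l_*=O(T)$, the lemma follows.
\end{proof}

As $\eps$ is arbitrary, (\ref{rPi}) and Lemmas \ref{large} and \ref{small} prove the two bounds on $r(\mu)$ in (\ref{goal}). They also show that $r(\mu)=\E\,\Pi_++o(\beta T)$, where $\Pi_+=\max\{\Pi,0\}$. So the next lemma completes case (II).

\begin{lemma}
One has $\E_a\Pi_+\ge(1-o(1))\beta T$.
\end{lemma}

\begin{proof}
The quantity $\Pi$ is scale invariant and (\ref{tilt}) does not use the normalization. We may thus take $\ell=(X_1,\dots,X_n)$. By symmetry, $\E_a\Pi_+=n\,\E[\Pi_+;X_1>X_*]$, where $X_*=\max_{i\ge2}X_i$ and the list of the other bars is $X_2,\dots,X_n$.

Let $Q$ be the law of $(X_2,\dots,X_n)$ weighted by $e^{\delta V}/Z_*$. For functions which ignore the order inside the pairs, this is the same as weighting by $Z/Z_*$. Under $Q$ the variables are independent and exponential: $X_2,X_3$ have rate $1$, the $p$ first members of the pairs have rate $1-\delta$, and the other $p+d$ have rate $1+\delta$. The variable $\bar V$ has mean
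$$\E_QV=\frac p{1-\delta}-\frac{p+d}{1+\delta}=0$$
and variance $O(p\delta^2+d)=o(n)$. Together with the law of large numbers, this shows that there are events $\Omega_n$, ignoring the order inside the pairs, with $Q(\Omega_n)\to1$, on which uniformly
$$s^2\sim n,\qquad\tau=O(1),\qquad\bar V=o(\sqrt n),\qquad X_*\sim\log n,\qquad X_2+X_3\le\sqrt T .$$
If moreover $X_*<X_1<X_*+\sqrt T$, then $|h-X_*|\le\sqrt T$. Hence $\cosh\delta h\sim\cosh\delta X_*$ and $\tanh(\delta h)/\delta\sim T$. Integrating (\ref{tilt}) over these values of $X_1$, we obtain
$$\E_a\Pi_+\ge(1-o(1))\,\beta T\;\E_Q[\Lambda(X_*);\Omega_n],\qquad\Lambda(x)=ne^{-x}\cosh\delta x .$$
The function $\Lambda$ is decreasing, and $\sum_{i\ge2}Q(X_i>x)\sim\Lambda(x)$ uniformly in $x\ge0$. Therefore $Q(\Lambda(X_*)>y)\to e^{-y}$ for each $y>0$. By Fatou's lemma, $\liminf\E_Q[\Lambda(X_*);\Omega_n]\ge1$.
\end{proof}

\section{Proof of Theorem \ref{main} near the middle dimension}

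In case (III) we have
\begin{equation}\label{mid}
\beta T\sim2\,\Phi'(z_0)\,\frac{\log n}{\sqrt n},
\end{equation}
so errors of order $n^{-1/2}$ in $r(\mu)$ are negligible. Measures concentrated very near the equilateral linkage now matter, and we need estimates relative to the spread of the lengths. Let $\bar l=(n-l_*)/(n-1)$ be the mean length of the bars other than the longest, and put
$$w=\sum_{i\ge2}(l_{(i)}-\bar l\,)^2,\qquad\gamma=w^{-3/2}\sum_{i\ge2}|l_{(i)}-\bar l\,|^3\le1,$$
$$w_0=\sum_{i=1}^n(l_i-1)^2,\qquad\Theta=(l_*-1)\sqrt{n/w_0}.$$
A direct computation gives
\begin{equation}\label{ww}
l_*-\bar l=\frac n{n-1}(l_*-1),\qquad w=w_0\Big(1-\frac{\Theta^2}{n-1}\Big).
\end{equation}

\begin{lemma}\label{spread}
For every $\mu\in\cS_n$,
$$\E(w_0-n)_+\le C\sqrt n,\qquad\E(\Theta-\log n)_+^4\le C,\qquad\E\gamma\le C/\sqrt n .$$
\end{lemma}

\begin{proof}
The first bound follows from Proposition \ref{comp}, since $(w_0-n)_+$ is convex and $\sum_{i\le n}(X_i-1)^2$ has mean $n$ and variance $O(n)$.

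For $j<n$ let $e_j=\sigma_j/j$ be the mean of the $j$ largest lengths minus $l_{(j+1)}$. Let $u_j=(l_*-l_{(j+1)})/e_j$ be the largest coordinate of $\ell^{[j]}$. Then
$$n(l_*-1)=\sum_{j<n}u_je_j,\qquad w_0=\sum_{j<n}\frac j{j+1}\,e_j^2,$$
the second formula being Helmert's decomposition of the sample variance. By the Cauchy--Schwarz inequality, $\Theta^2\le\sum\alpha_ju_j^2$, where the weights $\alpha_j=(j+1)/(jn)$ have sum $1+O(n^{-1}\log n)$. By the triangle inequality,
$$\Theta\le\log n+O(1)+\Big(\sum\alpha_j(u_j-\log n)_+^2\Big)^{1/2}.$$
Proposition \ref{comp} gives $\E(u_j-\log n)_+^4\le j\,\E(X_1-\log n)_+^4\le24$. The second bound now follows from Jensen's inequality.

In particular $\PP(\Theta>n^{1/4})=O(1/n)$, and outside this event $w\sim w_0$ by (\ref{ww}). Take $j=\lfloor n/2\rfloor$ and $j'=n-1-j$, and let $e'$ be $l_{(j+1)}$ minus the mean of the $j'$ smallest lengths. Then
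$$\sum_{i\ge2}|l_{(i)}-\bar l\,|^3\le8\sum_{i=1}^n|l_{(i)}-l_{(j+1)}|^3=8\big(e_j^3\,\|\ell^{[j]}\|_3^3+e'^{\,3}\,\|\ell_{[j']}\|_3^3\big).$$
The sum $e_j+e'$ is the difference between the means of the $j$ largest and the $j'$ smallest lengths, so it is at most $C\sqrt{w_0/n}$. By Proposition \ref{comp} each cubed norm has expectation at most $6n$. This proves the third bound.
\end{proof}

We use the following theorem of T.~H\"oglund \cite{Ho}. Let $\Sigma$ be the sum of a sample of size $\theta N$, $0<\theta<1$, drawn without replacement from real numbers $v_1,\dots,v_N$ with $\sum v_i=0$ and $\sum v_i^2=1$. Then, with an absolute constant $C$,
$$\sup_x\Big|\PP\big(\Sigma\le x\sqrt{\theta(1-\theta)}\big)-\Phi(x)\Big|\le\frac{C}{\sqrt{\theta(1-\theta)}}\sum|v_i|^3 .$$
Apply it, given $\ell$, to samples of sizes $p$ and $p+2$ from the $n-1$ bars other than the longest. Here $4\theta(1-\theta)=1+O(1/n)$ and $\omega=1+O(n^{-1/2})$. The conditional means of $\phi_J$ and $\phi_K$ are $l_*-(d+2)\bar l$ and $-l_*-(d-2)\bar l$. Put
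$$t=\bar l/\sqrt w,\qquad\eta=(l_*-\bar l\,)/\sqrt w\ge0.$$
Then (\ref{rel}) and Lemma \ref{spread} give
\begin{equation}\label{gauss}
r(\mu)=\E\big[\Phi((d-1)t+\eta)-\Phi((d+1)t-\eta)\big]+O(n^{-1/2}).
\end{equation}

\begin{proof}[Proof of (\ref{deficit}) in case (III)]
Discard the event $\Theta>n^{1/4}$, of probability $O(1/n)$. Then $\eta\le(1+o(1))\Theta/\sqrt n=o(1)$ by (\ref{ww}), and the integrand in (\ref{gauss}) is at most
$$\Phi(td+\eta)-\Phi(td-\eta)\le\frac{2\Theta}{\sqrt n}\,\big(\Phi'(td)+o(1)\big).$$
By (\ref{mgf}) and Lemma \ref{spread}, with probability tending to $1$ we have $\bar l=1-o(1)$ and $w\le w_0\le(1+o(1))n$. In that case $td\ge z_0-o(1)$, so $\Phi'(td)\le\Phi'(z_0)+o(1)$. Since $\E(\Theta-\log n)_+=O(1)$, we obtain $r(\mu)\le(1+o(1))\beta T$ from (\ref{mid}).

For $\mu=\mu_a$ the representation by exponential variables shows that $t\sqrt n\to1$ and $\eta\sqrt n/\log n\to1$ in probability. So the integrand multiplied by $\sqrt n/\log n$ tends to $2\Phi'(z_0)$ in probability. It is negative only if $\eta<t$, which implies $l_*<2$ and has exponentially small probability. Fatou's lemma gives $r(\mu_a)\ge(1-o(1))\beta T$.
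\end{proof}

\begin{proof}[Proof of (\ref{surplus}) in case (III)]
Put
$$\Psi(t)=\Phi((d+1)t)-\Phi((d-1)t)=t\int_{d-1}^{d+1}\Phi'(tx)\,dx .$$
Since $\eta\ge0$, the integrand in (\ref{gauss}) is at least $-\Psi(t)$. Hence $-r(\mu)\le\kappa_d+O(n^{-1/2})$. If $z_0>0$, then $\kappa_d=O(n^{-1/2})=o(\beta T)$, and (\ref{ball}) completes the proof.

If $z_0=0$, then $S(n,p)=\kappa_d\binom{n-1}{p}$, and it remains to show that our bound is attained. Fix a small $\eps>0$ and choose $t_0$ with $\Psi(t_0)\ge(1-\eps)\kappa_d$. Since $\Psi(t)\le t$, we have $1/t_0=O(d+1)$. Therefore
$$\nu=\frac{\sqrt{3/n}}{(1-\eps)t_0}\to0 .$$
Let $\mu\in\cS_n$ be the uniform measure on the cube $[1-\nu,1+\nu]^n$. The quantities $t$ and $\eta$ are scale invariant, so we compute them without normalizing. The lengths are independent with variance $\nu^2/3$. By Hoeffding's inequality, outside an event of exponentially small probability,
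$$(1-2\eps)t_0\le t\le t_0,\qquad\eta\le2\nu/\sqrt w=O(n^{-1/2}).$$
As $\Psi(t)/t$ is nonincreasing, we then have $\Psi(t)\ge(1-3\eps)\kappa_d$. Thus (\ref{gauss}) gives $-r(\mu)\ge(1-3\eps)\kappa_d-O(n^{-1/2})$. Since $\eps$ is arbitrary, this proves (\ref{surplus}) and completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
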